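\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=25truemm]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\newtheorem{setting}[defn]{Setting}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\perf}{\mathrm{D}_{\mathrm{pf}}}
\newcommand{\qcoh}{\mathrm{D}_{\mathrm{qcoh}}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\Spl}{\mathrm{Spl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
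\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}

\title{Fourier-Mukai partners of subschemes of abelian varieties and of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Fourier-Mukai partners of every connected subscheme of an abelian variety, or of any smooth connected algebraic group, over an algebraically closed field of arbitrary characteristic.
The subscheme may be singular, non-reduced and non-proper.
Its partners are moduli spaces of semi-homogeneous bundles on the orbits of an abelian subvariety, and they are finite in number.

For open subschemes we prove more, over an arbitrary field: every Fourier-Mukai equivalence extends to an equivalence between torsors under algebraic groups.
This contains Matsukawa's theorem on open subschemes of abelian varieties, without its hypotheses on the base field, on the dimension and on finite type.
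In characteristic zero, the extension theorem holds for open subschemes of all homogeneous varieties.
\end{abstract}

\section{Introduction}

Huybrechts and Nieper-Wisskirchen \cite{HN} showed that, among smooth complex projective varieties, the class of abelian varieties is closed under derived equivalence.
The equivalences within this class were described by Mukai \cite{Mu1,Mu2}, Polishchuk \cite{Po} and Orlov \cite{Or}, and an abelian variety has finitely many partners \cite{Or,Fa}.
Kurama \cite{Ku} extended the theorem of \cite{HN} to positive characteristic, and Li \cite{Li} and Lane \cite{La} extended it to twisted derived categories.

These results concern proper varieties.
Matsukawa \cite[Theorem 1.1]{Mk} considered an open subscheme \(U\) of an abelian variety \(A\) over an algebraically closed field of characteristic zero.
He proved that a scheme \(X\) of finite type with \(\perf(X)\cong\perf(U)\) and \(\dim X\le\dim A\) is open in an abelian variety derived equivalent to \(A\).
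The hypotheses on the characteristic and the dimension come from the classification of point objects by de Jong and Olsson \cite{JO}.
Lank's recent theorem on the invariance of dimension \cite{Lk} assumes properness, so it does not remove the second one.

In this paper we remove the hypotheses on the field and on \(X\).
We also replace \(A\) by any smooth connected algebraic group and \(U\) by any geometrically connected subscheme, and we list the partners.

\begin{thm}[Derived equivalent schemes of subschemes of algebraic groups]\label{thm:main}
Let \(k\) be any field, \(Y\) a torsor under a smooth connected algebraic group \(G\) over \(k\), and \(Z\subset Y\) a geometrically connected subscheme.
Let \(X\) be a quasi-compact quasi-separated \(k\)-scheme such that \(\perf(X)\cong\perf(Z)\) as \(k\)-linear triangulated categories.
\begin{enumerate}
\item \(X\) is a subscheme of a torsor \(Y'\) under a smooth connected algebraic group \(G'\) with \(\dim G'=\dim G\).
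If \(G\) is an abelian variety, a semi-abelian variety or a commutative group, then so is \(G'\).
\item If \(Z\) is open in \(Y\), then \(Y'\) can be chosen so that \(X\) is open in \(Y'\) and \(\perf(Y')\cong\perf(Y)\).
More precisely, for every Fourier-Mukai equivalence \(\Phi:\perf(X)\to\perf(Z)\) there are such a \(Y'\) and a Fourier-Mukai equivalence \(\ol\Phi:\perf(Y')\to\perf(Y)\) with \(\ol\Phi(-)|_Z\cong\Phi(-|_X)\).
\end{enumerate}
\end{thm}

Torsors cannot be avoided, even when \(Z=Y\) is an abelian variety; see \cite{AAFH}.
The extension of \(\Phi\) can fail when \(Z\) is not open (Example \ref{ex:nonfine}).

\begin{thm}[Open subschemes of homogeneous varieties]\label{thm:homogeneous}
Let \(k\) be a field of characteristic zero, \(Y\) a homogeneous variety under a connected algebraic group \(G\), and \(Z\subset Y\) a nonempty open subscheme.
Then Theorem \ref{thm:main} (2) holds, with \(Y'\) a homogeneous variety under a connected algebraic group.
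\end{thm}

For the classification, let \(k\) be algebraically closed, and replace \(G\) by a quotient so that it acts faithfully on \(Y\).
Let \(K\subset G\) be an abelian subvariety which preserves the subscheme \(Z\), and let \(\mu=[L]/l\in\NS(K)_{\mathbb Q}\).
Put
\[
\Sigma_\mu=\operatorname{Im}\bigl((l,\phi_L):K\to K\times\wh K\bigr),\qquad Z_{K,\mu}=(Z\times\wh K)/\Sigma_\mu .
\]
The scheme \(Z_{K,\mu}\) is the moduli space of simple semi-homogeneous bundles of slope \(\mu\) on the \(K\)-orbits in \(Z\) (Proposition \ref{prop:moduli}).
We say that \((K,\mu)\) is \emph{fine for \(Z\)} if this moduli space has a universal family.

\begin{thm}[Classification of Fourier-Mukai partners]\label{thm:classification}
Let \(k\) be algebraically closed, and let \(Z\subset Y\) be as in Theorem \ref{thm:main} or Theorem \ref{thm:homogeneous}.
\begin{enumerate}
\item The Fourier-Mukai partners of \(Z\) are exactly the schemes \(Z_{K,\mu}\), where \(K\) preserves \(Z\) and \((K,\mu)\) is fine for \(Z\).
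The kernels of Fourier-Mukai equivalences onto \(\perf(Z)\) are exactly the shifts of their universal families.
\item Up to isomorphism, \(Z\) has finitely many Fourier-Mukai partners.
\end{enumerate}
\end{thm}

\begin{cor}[Reconstruction]\label{cor:reconstruction}
For \(Z\) as in Theorem \ref{thm:classification}, the following are equivalent.
\begin{enumerate}
\item No nonzero abelian subvariety of \(G\) preserves \(Z\).
\item Every Fourier-Mukai autoequivalence of \(\perf(Z)\) is a composite of a shift, an automorphism of \(Z\) and a twist by a line bundle.
\end{enumerate}
If they hold, then every Fourier-Mukai partner of \(Z\) is isomorphic to \(Z\).
\end{cor}

For open subschemes of groups, fineness is decided by two linear equations.

\begin{thm}[Criterion for fineness]\label{thm:fine}
Let \(k\) be algebraically closed, and let \(Z\subset G\) be a nonempty open subscheme preserved by \(K\).
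Let \(\iota:K\to A\) be the restriction of the Albanese homomorphism \(G\to A\).
Then \((K,\mu)\) is fine for \(Z\) if and only if there are \(u\in\NS(A)\), \(v\in\Hom(A,K)\) and \(w\in\NS(\wh K)\) such that
\[
u\iota+\wh v\mu=0\ \text{ in }\Hom(K,\wh A)_{\mathbb Q},\qquad v\iota+w\mu=1\ \text{ in }\End(K)_{\mathbb Q}.
\]
\end{thm}

Embedding \(X\) in a moduli space of semi-homogeneous sheaves is the strategy of \cite{Mk}.
We reach this moduli space by another route, since the classification of point objects is not available on a singular \(Z\).
We first make \(\wh A\) act on \(X\); for smooth projective varieties this is due to Rouquier \cite{Ro2}, and it was exploited by Popa and Schnell \cite{PS}.
We then show that \(\Phi\) sends suitable bundles on the \(\wh A\)-orbits to skyscraper sheaves.
Fourier inversion on the orbit of a point \(x\) then gives \(\Phi(k(x))\).

We do not treat homogeneous varieties other than torsors in positive characteristic.
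The statements about schemes allow any \(k\)-linear exact equivalence, whereas the statements about equivalences concern those with a kernel.

\subsection*{Notations and assumptions}
All schemes are quasi-compact and quasi-separated over a field \(k\), and products are taken over \(k\).
Subschemes are locally closed, and connected schemes are nonempty.
We write \(\qcoh(X)\) for the derived category of complexes with quasi-coherent cohomology, and \(\perf(X)\) for its subcategory of perfect complexes, which are its compact objects.
Functors are derived unless stated otherwise.
A Fourier-Mukai partner of \(Z\) is a scheme \(X\) with a \(k\)-linear exact equivalence \(\perf(X)\cong\perf(Z)\).

For an abelian variety \(K\), we write \(\wh K\) for the dual, \(\cP\) for the Poincar\'e bundle and \(t_s\) for translations, and we put \(\phi_L(s)=t_s^*L\otimes L^{-1}\).
Over an algebraically closed field, \(L\mapsto\phi_L\) identifies \(\NS(K)\) with the group of symmetric homomorphisms \(K\to\wh K\).

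We use the following facts on a smooth connected algebraic group \(G\) over an algebraically closed field; see \cite{Br1,Br2}.
It has a largest smooth connected affine subgroup \(G_\aff\), which is normal, and \(G/G_\aff\) is an abelian variety.
It has a largest anti-affine subgroup \(G_\ant\), which is central, and \(G=G_\aff G_\ant\).
A morphism from an abelian variety to \(G\) which preserves the origin is a homomorphism.
Stabilizers of faithful transitive actions are affine.
Homogeneous varieties are quasi-projective, over any field.

\section{Preliminaries}

In this section we show that a Fourier-Mukai partner of a quasi-projective scheme is separated and of finite type, and we explain how to recognize families of skyscraper sheaves.

A kernel \(\cE\in\qcoh(X\times Z)\) defines the functor \(\Phi=p_{Z*}(\cE\otimes p_X^*-):\qcoh(X)\to\qcoh(Z)\).
If \(\Phi\) is an equivalence, we call it, and its restriction \(\perf(X)\to\perf(Z)\), a \emph{Fourier-Mukai equivalence}.
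Kernels correspond to dg bimodules over the dg endomorphism algebras of compact generators, because the external product of two compact generators is a compact generator (\cite[Section 3]{BB}, \cite[Section 8]{To}).
So the kernel of a Fourier-Mukai equivalence is invertible under convolution.
Moreover, \(\perf(X)\) has a unique \(k\)-linear dg enhancement \cite[Theorem B]{CNS}.
Hence \emph{any two Fourier-Mukai partners are related by a Fourier-Mukai equivalence}.

For every scheme \(T\), a Fourier-Mukai equivalence \(\Phi\) induces an equivalence
\[
\Phi_T:\qcoh(T\times X)\to\qcoh(T\times Z).
\]
These commute with pull-back and push-forward along morphisms \(T'\to T\), and with tensoring by complexes on \(T\).
For a morphism \(\varphi:T\to X\), put \(\sO_\varphi=(1,\varphi)_*\sO_T\).
Then \(\Phi_T(\sO_\varphi)=(\varphi\times1)^*\cE\).

\begin{defn}
An object \(F\in\qcoh(T\times X)\) is \emph{\(T\)-proper} if \(p_{T*}(F\otimes p_X^*C)\) is perfect for every \(C\in\perf(X)\).
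If \(T=\Spec k\), we say that \(F\) is \emph{proper}.
\end{defn}

The objects \(\sO_\varphi\) are \(T\)-proper.
The property is stable under base change.
It is stable under tensoring with perfect complexes on \(T\times X\), since these are generated by external products.
It is also preserved by \(\Phi_T\).
Indeed, passing to right adjoints in \(\Phi_T(-\boxtimes C)\cong-\boxtimes\Phi(C)\) gives \(p_{T*}(\Phi_T(F)\otimes\Phi(C)^\vee)\cong p_{T*}(F\otimes C^\vee)\).

\begin{lem}\label{lem:proper}
Let \(h:Z\to\mathbb P^N\) be an immersion and \(F\in\qcoh(T\times Z)\).
If \(F\) is \(T\)-proper, then it is relatively perfect over \(T\) and its support is closed in \(T\times\mathbb P^N\).
The converse holds if \(T\) is noetherian.
In particular, the proper objects on \(Z\) are the bounded complexes with coherent cohomology and proper support.
\end{lem}
\begin{proof}
Put \(F'=(1\times h)_*F\).
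The complexes \(p_{T*}(F'(-i))\) are perfect.
By Beilinson's resolution of the diagonal, \(F'\) lies in the thick subcategory generated by the \(p_{T*}(F'(-i))\boxtimes\Omega^i(i)\), so it is perfect.
Let \(\mathbb P^\circ\subset\mathbb P^N\) be an open subscheme in which \(Z\) is closed.
Since \(F'\) is pushed forward from \(T\times\mathbb P^\circ\), its derived fibres outside \(T\times\mathbb P^\circ\) vanish by the projection formula.
So the closed set \(\Supp F'\) equals \(\Supp F\).
As \(F'|_{T\times\mathbb P^\circ}\) is perfect, \(F\) is relatively perfect.
For the converse, \(p_{T*}(F\otimes C)\) has coherent cohomology and finite Tor-dimension.
\end{proof}

For an affine open \(j:X_0\to X\), the complexes supported on \(X\setminus X_0\) are generated by one perfect complex \(C_0\) \cite[Theorem 6.8]{Ro1}.
So, for \(T\) affine and \(F\in\qcoh(T\times X)\),
\begin{equation}\label{eq:local}
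p_{T*}(F\otimes C_0^\vee)=0\quad\Longrightarrow\quad F\cong(1\times j)_*(1\times j)^*F .
\end{equation}

\begin{lem}\label{lem:graph}
Let \(F\in\qcoh(T\times X)\) be \(T\)-proper.
Let \(T_0\subset T\) be the set of points at which the geometric fibre of \(F\) is the skyscraper sheaf of a rational point.
Then \(T_0\) is open, and there is a unique morphism \(\varphi:T_0\to X\) such that \(F\cong\sO_\varphi\) locally on \(T_0\).
If \(X\) is separated, then \(F|_{T_0\times X}\cong\sO_\varphi\otimes N\) for a line bundle \(N\) on \(T_0\).
\end{lem}
\begin{proof}
Let \(t\in T_0\), and choose an affine open \(X_0\) containing the corresponding point of \(X\).
The perfect complex \(p_{T*}(F\otimes C_0^\vee)\) has zero fibre at \(t\).
The fibre of \(p_{T*}F\) at \(t\) is one-dimensional and lies in degree zero.
Shrinking \(T\) to an affine neighbourhood of \(t\), we may assume that the first complex is zero and the second is \(\sO_T\).
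By \eqref{eq:local}, \(F\) is then the push-forward of an \(\sO(T)\otimes\sO(X_0)\)-module which is free of rank one over \(\sO(T)\).
The action of \(\sO(X_0)\) on it is a homomorphism \(\sO(X_0)\to\sO(T)\).
This defines \(\varphi:T\to X_0\) with \(F\cong\sO_\varphi\).

If \(\sO_\varphi\cong\sO_{\varphi'}\), then \(\varphi\) and \(\varphi'\) agree on points.
Locally on \(T\) they map to the same affine open and have the same graph there, so \(\varphi=\varphi'\).
Thus the local morphisms glue.
If \(X\) is separated, the graph is closed and \(F|_{T_0\times X}\) is a line bundle on it.
\end{proof}

\begin{prop}\label{prop:finite_type}
Let \(Z\) be quasi-projective and \(\Phi:\perf(X)\to\perf(Z)\) a Fourier-Mukai equivalence.
Then \(X\) is separated and of finite type.
If \(Z\) is geometrically connected, then so is \(X\).
\end{prop}
\begin{proof}
Let \(j:T\to X\) be an affine open, and write \(T=\varprojlim T_i\) with \(T_i\) affine of finite type.
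By Lemma \ref{lem:proper}, \(\Phi_T(\sO_j)\) is relatively perfect, with support proper over \(T\).
For large \(i\) it is the pull-back of a relatively perfect complex \(E_i\) on \(T_i\times Z\) \cite[Proposition 2.2.1]{Lb}.
Supports of such complexes commute with base change.
So, after increasing \(i\), the support of \(E_i\) is proper over \(T_i\) by [EGA IV, 8.10.5].
Then \(\Phi_{T_i}^{-1}(E_i)\) is \(T_i\)-proper and pulls back to \(\sO_j\).
Lemma \ref{lem:graph} gives an open \(T'\subset T_i\) containing the image of \(T\), and a morphism \(T'\to T\) such that \(T\to T'\to T\) is the identity.
A section of a separated morphism is a closed immersion.
Hence \(T\), and therefore \(X\), is of finite type.

We may now assume that \(k\) is algebraically closed.
Suppose that the diagonal of \(X\) is not closed.
Then there are a smooth connected affine curve \(\Gamma\), a point \(c\in\Gamma\) cut out by a function \(s\), and morphisms \(\varphi_1,\varphi_2:\Gamma\to X\) which agree generically but differ at \(c\).
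Put \(E_i=\Phi_\Gamma(\sO_{\varphi_i})\).
By Lemma \ref{lem:proper}, \(\Hom(E_1,E_2)\) is a finitely generated \(\sO(\Gamma)\)-module.
It has positive rank, since \(E_1\cong E_2\ne0\) over a dense open subset of \(\Gamma\).
But the cone of \(s\) on \(\mathbf R\Hom(E_1,E_2)\) is \(\mathbf R\Hom(k(\varphi_1c),k(\varphi_2c))=0\).
This contradicts Nakayama's lemma.

Finally, convolution gives isomorphisms \(\sO(X)=\End(\sO_{\Delta_X})\cong\End(\cE)\cong\End(\sO_{\Delta_Z})=\sO(Z)\).
Comparing idempotents proves the last assertion.
\end{proof}

\begin{lem}\label{lem:detect}
Let \(X\) be of finite type and \(F\in\qcoh(X)\) a nonzero proper object.
Then \(\Hom^*(F,k(x))\ne0\) for some closed point \(x\).
\end{lem}
\begin{proof}
Among the perfect complexes \(C\) with \(F\otimes C\ne0\), choose one with minimal support.
Let \(X_0\) be an affine open which meets \(\Supp C\).
By minimality, \(F\otimes C\otimes C_0^\vee=0\).
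By \eqref{eq:local}, \(\mathbf R\Gamma(X_0,F\otimes C)\) is nonzero and equal to \(\mathbf R\Gamma(X,F\otimes C)\), so it has finite-dimensional cohomology.
Hence \(F\otimes C\), and with it \(F\), has a nonzero derived fibre at a closed point of \(X_0\).
\end{proof}

\section{Semi-homogeneous bundles on orbits}\label{sec:moduli}

In Sections \ref{sec:moduli}--\ref{sec:classification} we work in the following setting.
Points are closed points unless they are called \(T\)-points.

\begin{setting}
The field \(k\) is algebraically closed.
A smooth connected algebraic group \(G\) acts faithfully and transitively on a variety \(Y\), and one of the following holds.
\begin{enumerate}
\item[(a)] \(Y=G\), and \(Z\subset Y\) is a connected subscheme.
\item[(b)] \(k\) has characteristic zero, and \(Z\subset Y\) is a nonempty open subscheme.
\end{enumerate}
Let \(f:Y\to A=Y/G_\aff\) be the Albanese morphism.
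For \(\alpha\in\wh A\), put \(L_\alpha=f^*\cP_\alpha\).
\end{setting}

The group \(G\) acts on \(A\) by translations, through a homomorphism with affine kernel.
Let \(K\subset G\) be an abelian subvariety.
Then \(\iota:K\to A\) has finite kernel, so \(\wh\iota:\wh A\to\wh K\) is surjective.
Since \(K\) is central and the action is faithful and transitive, \(K\) acts freely.
So \(\pi:Y\to Q=Y/K\) is a \(K\)-torsor over a homogeneous variety.
We write \(i_y:K\to Y\) for the orbit map \(s\mapsto sy\).

A vector bundle \(F\) on an abelian variety is \emph{semi-homogeneous} if every translate of \(F\) is a twist of \(F\) by a line bundle.
Its \emph{slope} is \([\det F]/\operatorname{rk}F\).

\begin{thm}[Mukai, {\cite[Theorems 5.8 and 7.11, Section 6]{Mu1}}]\label{thm:mukai}
Let \(K\) be an abelian variety and \(\mu\in\NS(K)_{\mathbb Q}\).
\begin{enumerate}
\item There is a simple semi-homogeneous bundle \(F\) of slope \(\mu\), and every other one is isomorphic to \(F\otimes\cP_\xi\) for some \(\xi\in\wh K\).
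\item A \(T\)-point \((s,\xi)\) of \(K\times\wh K\) satisfies \(t_s^*F\cong F\otimes\cP_\xi\) locally on \(T\) if and only if it lies in \(\Sigma_\mu\).
\item \(\dim\Ext^1(F,F)=\dim K\). If \(F\otimes\cP_\xi\not\cong F\), then \(\Ext^*(F,F\otimes\cP_\xi)=0\).
\end{enumerate}
\end{thm}

In (3), the vanishing in all degrees follows from the vanishing in degree zero, because a homogeneous bundle without sections has no cohomology.

A \emph{family} over \(T\) will mean a \(T\)-flat finitely presented sheaf on \(T\times Y\) whose support is proper over \(T\) and whose geometric fibres are simple.
Families form a \(\mathbb G_m\)-gerbe over an algebraic space \(\Spl\), locally of finite type over \(k\).
This follows, over any field, from \cite[Theorem 7.4]{AK} applied to a projective compactification of \(Y\).
Two families define the same morphism \(T\to\Spl\) if and only if they differ by a line bundle on \(T\).
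The tangent space of \(\Spl\) at \(E\) is \(\Ext^1_Y(E,E)\).

Fix \(K\subset G\), \(\mu\) and \(F\) as in Theorem \ref{thm:mukai}.
The sheaves
\[
\cF_{y,\xi}=i_{y*}(F\otimes\cP_\xi),\qquad(y,\xi)\in Y\times\wh K,
\]
are said to be \emph{of type \((K,\mu)\)}.
They form a family \(\cF\) over \(Y\times\wh K\).
The type is determined by the sheaf: if \(Ky=K'y\), then \(K=K'\) because \(K+K'\) acts freely.

The quotient \(Y_{K,\mu}=(Y\times\wh K)/\Sigma_\mu\) is a homogeneous variety under \((G\times\wh K)/\Sigma_\mu\), of dimension \(\dim Y\).
The projection \(Y_{K,\mu}\to Q\) is a torsor under the abelian variety \((K\times\wh K)/\Sigma_\mu\).

\begin{prop}\label{prop:moduli}
The family \(\cF\) induces an open immersion \(Y_{K,\mu}\to\Spl\).
\end{prop}
\begin{proof}
Let \((y,\xi)\) and \((y',\xi+\eta)\) be \(T\)-points of \(Y\times\wh K\).
The corresponding families have the same scheme-theoretic support if and only if \(y'=sy\) for some \(s\in K(T)\).
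In that case
\begin{equation}\label{eq:translate}
\cF_{sy,\xi+\eta}=i_{y*}\,t_{-s}^*(F\otimes\cP_{\xi+\eta}).
\end{equation}
By Theorem \ref{thm:mukai} (2), this is isomorphic to \(\cF_{y,\xi}\) locally on \(T\) if and only if \((s,\eta)\in\Sigma_\mu(T)\).
So we obtain a monomorphism \(Y_{K,\mu}\to\Spl\).

The normal bundle of an orbit is trivial of rank \(\dim Q\).
For \(E=\cF_{y,\xi}\), this gives an exact sequence
\[
0\to\Ext^1_K(F,F)\to\Ext^1_Y(E,E)\to\End(F)^{\oplus\dim Q}.
\]
Hence the tangent space of \(\Spl\) at \(E\) has dimension at most \(\dim Y\).
The complete local ring of \(\Spl\) at \(E\) surjects onto that of \(Y_{K,\mu}\), which is regular of dimension \(\dim Y\).
So this surjection is an isomorphism, and the monomorphism is \'etale.
\end{proof}

If \(K\) preserves \(Z\), then \(Z=\pi^{-1}(V)\) for a subscheme \(V\subset Q\), and \(Z_{K,\mu}\) is the preimage of \(V\) in \(Y_{K,\mu}\).
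A \emph{universal family} is a family over \(Z_{K,\mu}\) which induces the inclusion into \(\Spl\).
It is a vector bundle on \(Z_{K,\mu}\times_VZ\), as one checks after pulling back to \(Z\times\wh K\).

\begin{prop}\label{prop:universal}
A universal family \(\cE\) is the kernel of a Fourier-Mukai equivalence \(\perf(Z_{K,\mu})\to\perf(Z)\).
\end{prop}
\begin{proof}
Put \(d=\dim K\).
The projections \(p_1,p_2\) from \(Z_{K,\mu}\times_VZ\) are smooth and proper.
The functor \(\Phi=p_{2*}(\cE\otimes p_1^*-)\) has the right adjoint \(p_{1*}(\cE^\vee\otimes\omega_{p_2}[d]\otimes p_2^*-)\).
Both preserve direct sums and perfect complexes, and the adjunction commutes with restriction to the fibres over points of \(V\).
A perfect complex which vanishes on all these fibres is zero.
Applying this to the cones of the unit and the counit, we reduce to the case where \(V\) is a reduced point.
So we may assume \(Z=K\), and \(Z_{K,\mu}\) is an abelian variety of dimension \(d\).

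We follow Bridgeland's argument \cite[Section 5]{Bd}.
Let \(\Psi\) be the left adjoint of \(\Phi\), and put \(C=\Psi\Phi(k(m))\) for \(m\in Z_{K,\mu}\).
By Theorem \ref{thm:mukai} (3), \(\Hom^i(C,k(m'))=\Ext^i(\cE_m,\cE_{m'})\) vanishes unless \(m'=m\) and \(0\le i\le d\).
So \(C\) is supported at \(m\), and is represented there by a free complex in degrees \([-d,0]\).
By the acyclicity lemma, \(C\) is a sheaf.
Since \(\Hom(C,k(m))=k\), the counit \(C\to k(m)\) is surjective, and its kernel \(I\) fits into an exact sequence
\[
0\to\Hom(I,k(m))\to\Ext^1(k(m),k(m))\to\Ext^1(\cE_m,\cE_m).
\]
The last map is the Kodaira-Spencer map, which is injective by Proposition \ref{prop:moduli}.
Hence \(I=0\).
Thus \(\Phi\) is fully faithful on the spanning class of skyscraper sheaves, and so it is fully faithful.
If an object \(C'\) is right orthogonal to all \(F\otimes\cP_\xi\), then the Fourier transform of \(F^\vee\otimes C'\) vanishes, so \(C'=0\) by \cite{Mu2}.
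Therefore \(\Phi\) is an equivalence.
\end{proof}

The next lemma holds over any field.

\begin{lem}\label{lem:brauer}
Let \(S\) be a smooth variety with a morphism \(c:S\to\Spl\), and \(S_0\subset S\) a dense open subscheme.
Every family which induces \(c|_{S_0}\) extends to a family which induces \(c\).
\end{lem}
\begin{proof}
The pull-back of the gerbe has a class in \(H^2(S,\mathbb G_m)\) which vanishes on \(S_0\).
Restriction to \(S_0\) is injective by \cite[Corollaire 1.8]{Gr}.
So some family induces \(c\).
Over \(S_0\) it differs from the given family by a line bundle, and this line bundle extends to \(S\).
\end{proof}

\section{Images of skyscraper sheaves}

Let \(\Phi:\perf(X)\to\perf(Z)\) be a Fourier-Mukai equivalence with kernel \(\cE\).
By Proposition \ref{prop:finite_type}, \(X\) is connected, separated and of finite type.
Put \(E_x=\Phi(k(x))\) for \(x\in X\).
We regard proper objects on \(Z\) also as objects on \(Y\), by push-forward.
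The aim of this section is to show that \(E_x\) is a shifted sheaf of some type \((K,\mu)\).

The first lemma is a familiar determinant argument; compare \cite[Section 6]{JO}.

\begin{lem}\label{lem:torsion}
Let \(E\) be a proper object on \(Z\), and \(\gamma:\Gamma\to\Supp E\) a morphism from a smooth connected proper curve.
There is an integer \(r>0\) such that \(\gamma^*L^{\otimes r}\) is trivial for every line bundle \(L\) with \(E\otimes L\cong E\).
\end{lem}
\begin{proof}
The underived pull-back of \(\bigoplus_i\mathcal H^i(E)\) to \(\Gamma\) has some rank \(r>0\), and it is invariant under \(\otimes\gamma^*L\).
Take determinants.
\end{proof}

\begin{lem}\label{lem:geometry}
Let \(W\subset Y\) be a connected proper closed subset such that \(\omega_Y\) has degree zero on every curve in \(W\).
\begin{enumerate}
\item The morphism \(f|_W\) is finite.
\item If \(W\) is the image of a morphism \(\psi:B\to Y\) from an abelian variety, then \(\psi(b)=\lambda(b)\psi(0)\) for a homomorphism \(\lambda:B\to G\).
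\end{enumerate}
\end{lem}
\begin{proof}
In case (a), \(f\) is affine and \(b\mapsto\psi(b)\psi(0)^{-1}\) is a homomorphism.

In case (b), choose \(y\in W\), with \(y=\psi(0)\) for (2), and let \(H\) be its stabilizer.
Consider the Tits morphism from \(Y\) to a Grassmannian, which sends a point to the Lie algebra of its stabilizer.
The Pl\"ucker bundle pulls back to \(\omega_Y^{-1}\), so \(W\) is contracted.
In characteristic zero, the fibre through \(y\) is the orbit of the normalizer of \(H^0\).
Hence \(W\subset Ny\), where \(N\) is the identity component of this normalizer.
The map \(N/H^0\to Ny\) is finite and \'etale, and the homomorphism \(N/H^0\to A\) has affine kernel.
This proves (1).

A connected finite \'etale cover of \(B\) is an abelian variety.
So, after composition with an isogeny, \(\psi\) lifts to a homomorphism into \(N/H^0\).
Let \(R\subset N\) be the preimage of its image.
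Then \(R\) is connected and \(R_\aff=H^0\), so \(W=Ry=R_\ant y\).
The group \(R_\ant\) is contained in \(G_\ant\), so it is central and acts freely.
Thus \(R_\ant\cong W\), and \(\psi\) is a morphism \(B\to R_\ant\) which preserves the origin.
This proves (2).
\end{proof}

The following is a version of Rouquier's theorem \cite{Ro2} which needs neither smoothness nor properness.

\begin{lem}\label{lem:action}
There are an action \(a:\wh A\times X\to X\) and a line bundle \(\cN\) on \(\wh A\times X\) such that
\begin{equation}\label{eq:action}
\Phi_{\wh A\times X}(\sO_a\otimes\cN)\cong\cE\otimes(1\times f)^*\cP\quad\text{on }\wh A\times X\times Z .
\end{equation}
In particular, \(\Phi(C)\otimes L_\alpha\cong\Phi(a_{\alpha*}(C\otimes\cN_\alpha))\) for \(\alpha\in\wh A\) and \(C\in\qcoh(X)\), and \(E_x\otimes L_\alpha\cong E_{\alpha x}\).
\end{lem}
\begin{proof}
The right side of \eqref{eq:action} is \((\wh A\times X)\)-proper.
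Apply Lemma \ref{lem:graph} to its inverse transform.
It shows that the pairs \((\alpha,x)\) for which \(E_x\otimes L_\alpha\) is isomorphic to some \(E_{x'}\) form an open set \(\Omega\).
This set contains \(\{0\}\times X\).

Let \((\alpha,x)\) be any point.
By Lemma \ref{lem:detect}, there is \(x_1\in X\) with \(\Hom^*(E_x\otimes L_\alpha,E_{x_1})\ne0\).
The sets \(\{\beta\mid(\alpha+\beta,x)\in\Omega\}\) and \(\{\beta\mid(\beta,x_1)\in\Omega\}\) are nonempty and open in \(\wh A\), so they have a common point \(\beta\).
Then \(E_x\otimes L_{\alpha+\beta}\cong E_{x'}\) and \(E_{x_1}\otimes L_\beta\cong E_{x''}\) for some \(x',x''\), and \(\Hom^*(k(x'),k(x''))\ne0\).
Hence \(x'=x''\), and so \(E_x\otimes L_\alpha\cong E_{x_1}\).

Thus \(\Omega=\wh A\times X\), and Lemma \ref{lem:graph} gives \(a\) and \(\cN\).
For \(T\)-points \(\alpha\) and \(x\), the point \(a(\alpha,x)\) is characterized by \(E_{a(\alpha,x)}\cong E_x\otimes L_\alpha\) locally on \(T\).
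So \(a\) is an action.
Restricting \eqref{eq:action} to \(\alpha\) gives an isomorphism of kernels, which proves the last assertions.
\end{proof}

\begin{prop}\label{prop:points}
For every \(x\in X\), the object \(E_x\) is a shift of a sheaf of type \((K,\mu)\), for some abelian subvariety \(K\subset G\) and some \(\mu\in\NS(K)_{\mathbb Q}\).
\end{prop}
\begin{proof}
Let \(O\) be the quotient of \(\wh A\) by the scheme-theoretic stabilizer of \(x\).
It is an abelian variety.
The orbit map factors as \(\wh A\xrightarrow{q}O\xrightarrow{i}X\), where \(i\) is a closed immersion and \(i(0)=x\).
Call a coherent sheaf \(F\) on \(O\) \emph{invariant} if \(\Phi(i_*F)\otimes L_\alpha\cong\Phi(i_*F)\) for all \(\alpha\in\wh A\).
By Lemma \ref{lem:action}, this means
\begin{equation}\label{eq:invariant}
t_{q(\alpha)}^*F\cong F\otimes\cN_\alpha|_O\quad\text{for all }\alpha\in\wh A .
\end{equation}

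\emph{Step 1. There is a nonzero invariant sheaf.}
Choose \(p\in f(\Supp E_x)\).
Restrict \eqref{eq:action} to \(\wh A\times\{x\}\), tensor with the line bundle \(\cP_{-p}\) on \(\wh A\), and push forward along \(\wh A\).
The push-forward of \(\cP\) to \(A\) is \(k(0)[-\dim A]\), so we get
\[
\Phi\bigl(i_*q_*(\cN|_{\wh A\times\{x\}}\otimes\cP_{-p})\bigr)\cong E_x\otimes f^*k(p)[-\dim A].
\]
The right side is nonzero and is invariant under every \(\otimes L_\alpha\).
The functors \(a_{\alpha*}(-\otimes\cN_\alpha)\) are exact on sheaves.
Hence any nonzero cohomology sheaf \(F_0\) of \(q_*(\cN|_{\wh A\times\{x\}}\otimes\cP_{-p})\) is invariant.

\emph{Step 2. There is a slope \(\nu\) such that all simple semi-homogeneous bundles of slope \(\nu\) on \(O\) are invariant.}
By \eqref{eq:invariant}, the locus where \(F_0\) is locally free is stable under translations.
So \(F_0\) is a vector bundle, say of rank \(r_0\) and slope \(\nu\).
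Since \(\cN_0\) is trivial, the morphism \(\alpha\mapsto(q(\alpha),\cN_\alpha|_O)\) is a homomorphism \(\wh A\to O\times\wh O\).
Taking determinants in \eqref{eq:invariant} shows that its image lies in the subgroup \(\{(s,\xi)\mid\phi_{\det F_0}(s)=r_0\xi\}\).
The reduced identity component of this subgroup is \(\Sigma_\nu\).
So the image lies in \(\Sigma_\nu\), and the claim follows from Theorem \ref{thm:mukai} (2).

\emph{Step 3. If \(F\) is simple and semi-homogeneous of slope \(\nu\), then \(\Phi(i_*F)\) is a shifted skyscraper sheaf.}
We first show that \(\omega_Y\) has degree zero on all curves in \(\Supp E_x\) and in \(\Supp\Phi(i_*F)\).
In case (a), \(\omega_Y\) is trivial.
In case (b), \(Z\) is smooth.
So every \(E_{x'}\), and hence every \(k(x')\), is perfect, and \(X\) is smooth.
For a perfect complex \(C\) on \(X\) with proper support, Serre duality gives
\[
\Phi(C\otimes\omega_X)[\dim X]\cong\Phi(C)\otimes\omega_Y[\dim Y].
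\]
Taking \(C=k(x)\) shows that the dimensions agree and that \(E_x\otimes\omega_Y\cong E_x\).
The bundle \(\omega_X\) is \(\wh A\)-linearized, so \(q^*i^*\omega_X\) is trivial and \(i^*\omega_X\) is torsion.
Hence \(\Phi(i_*F)\) is invariant under a positive power of \(\omega_Y\).
Lemma \ref{lem:torsion} now gives the assertion on degrees.

Suppose that \(\Supp\Phi(i_*F)\) contains an integral curve, with normalization \(\Gamma\).
By Step 2 and Lemma \ref{lem:torsion}, the homomorphism \(\wh A\to\Pic^0(\Gamma)\) is killed by a positive integer, so it is zero.
Then \(\Gamma\to A\) is constant, which contradicts Lemma \ref{lem:geometry} (1).
So \(\Phi(i_*F)\) has finite support.

We conclude as in \cite[Proposition 2.2]{BO}.
The object \(\Phi(i_*F)\) has endomorphism ring \(k\) and no negative self-extensions.
In particular it is supported at one point \(z\).
There is a nonzero map from its top cohomology sheaf to its bottom cohomology sheaf which factors through \(k(z)\).
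This map induces a nonzero self-extension of degree at most zero, which must be an isomorphism.
Hence \(\Phi(i_*F)\) is a shift of \(k(z)\).

\emph{Step 4. Fourier inversion.}
Fix \(F\) as in Step 3, and let \(r\) be its rank.
The sheaves \(i_*(F\otimes\cP_b)\), \(b\in\wh O\), form an \(\wh O\)-proper object, and Step 3 applies to each of them.
By Lemma \ref{lem:graph}, the shift is independent of \(b\), and
\[
\Phi_{\wh O}\bigl((1\times i)_*(F\otimes\cP)\bigr)\cong\sO_\psi\otimes N[j]
\]
for a morphism \(\psi:\wh O\to Z\), a line bundle \(N\) on \(\wh O\) and an integer \(j\).
Pushing forward along \(\wh O\) gives
\begin{equation}\label{eq:inversion}
E_x^{\oplus r}[-\dim O]\cong\psi_*N[j].
\end{equation}
If \(\psi(b)=\psi(b')\), then \(F\otimes\cP_b\cong F\otimes\cP_{b'}\), so \(r(b-b')=0\).
Thus \(\psi\) is finite, and its image is \(\Supp E_x\).
By Lemma \ref{lem:geometry} (2), \(\psi=i_z\circ\lambda\), where \(z=\psi(0)\) and \(\lambda\) is an isogeny from \(\wh O\) onto an abelian subvariety \(K\subset G\).

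The vector bundle \(\lambda_*N\) is semi-homogeneous: \(t_{\lambda(b)}^*\lambda_*N\cong\lambda_*N\otimes\cP_\xi\) for any \(\xi\) with \(\wh\lambda(\xi)=\phi_N(b)\).
By \eqref{eq:inversion}, \(E_x\) is a shift of \(i_{z*}F'\) for a sheaf \(F'\) with \(F'^{\oplus r}\cong\lambda_*N\).
By the Krull-Schmidt theorem, \(F'\) is a semi-homogeneous bundle.
It is simple because \(\End(E_x)=k\).
\end{proof}

\section{Proof of Theorem \ref{thm:classification} and Corollary \ref{cor:reconstruction}}\label{sec:classification}

\begin{proof}[Proof of Theorem \ref{thm:classification} (1)]
Universal families give equivalences by Proposition \ref{prop:universal}.
Conversely, let \(X\) be a Fourier-Mukai partner of \(Z\), and let \(\cE\) be the kernel of a Fourier-Mukai equivalence \(\Phi:\perf(X)\to\perf(Z)\).
By Lemma \ref{lem:proper}, \(\cE\) has bounded coherent cohomology, with support proper over \(X\).

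By Proposition \ref{prop:points}, each derived fibre \(E_x\) is concentrated in one degree.
Along \(\{x\}\times Z\), the complex \(\cE\) is then concentrated in the same degree and flat over \(X\); see \cite[Lemma 4.3]{Bd}.
So the closed sets \(p_X(\Supp\mathcal H^j(\cE))\) are disjoint and cover \(X\).
Since \(X\) is connected, after a shift \(\cE\) is a family over \(X\).
It defines a morphism \(c:X\to\Spl\), which is a monomorphism by the uniqueness in Lemma \ref{lem:graph}.
By Propositions \ref{prop:moduli} and \ref{prop:points}, the image of \(c\) is covered by the disjoint open subspaces \(Y_{K,\mu}\).
So \(c\) factors through one of them.

We claim that \(K\) preserves \(Z\).
For \(z\in Z\), Lemma \ref{lem:detect} applied to \(\Phi^{-1}(k(z))\) shows that \(z\in\Supp E_x\) for some \(x\).
Hence the underlying set of \(Z\) is a union of \(K\)-orbits.
The sheaf \(\cE\) is a vector bundle of positive rank on \(W=X\times_QY\), and it is an \(\sO_{X\times Z}\)-module.
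So the projection \(W\to Y\) factors through a morphism \(p:W\to Z\), and \(\Phi\) factors through \(p_*\).
The kernel of \(\sO_Z\to R^0p_*\sO_W\) therefore annihilates the cohomology sheaves of every object in the image of \(\Phi\).
Since \(\sO_Z\) is such an object, this kernel is zero.
Thus the schematic closure of \(Z\) in \(Y\) is the schematic image of the \(K\)-equivariant morphism \(W\to Y\), and \(K\) preserves it.
As \(Z\) is open in this closure, the claim follows.

Write \(Z=\pi^{-1}(V)\).
Since \(W\to X\) is faithfully flat, \(X\to Q\) factors through \(V\).
So \(c\) is a monomorphism \(X\to Z_{K,\mu}\).

A sheaf of type \((K,\mu)\) supported in \(Z\) has the same support as some \(E_x\).
By Theorem \ref{thm:mukai} (1) and the surjectivity of \(\wh\iota\), it is isomorphic to \(E_x\otimes L_\alpha\) for some \(\alpha\).
By Lemma \ref{lem:action}, it is isomorphic to \(E_{\alpha x}\).
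Now apply Lemma \ref{lem:graph} to the inverse transform of the family \(\cF\) over \(Z\times\wh K\).
We obtain a morphism \(\varphi:Z\times\wh K\to X\) such that \(c\circ\varphi\) is the quotient map onto \(Z_{K,\mu}\).
So the monomorphism \(c\) is an epimorphism of fppf sheaves.
Hence \(c:X\to Z_{K,\mu}\) is an isomorphism, and \(\cE\) is a universal family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification} (2)]
Let \(J\) be the largest abelian subvariety of \(G\) which preserves \(Z\).
For \(K\subset J\) and any \(\mu\), put \(M=(J\times\wh K)/\Sigma_\mu\), and let \(\rho:J\to M\) be the natural homomorphism.
Then
\[
Z_{K,\mu}\cong(Z\times M)/J,\qquad\text{where } s\cdot(z,m)=(sz,\,m-\rho(s)).
\]
The kernel of \(J\times\wh J\to J\times\wh K\to M\) is an extension of \(\Sigma_\mu\) by the dual of \(J/K\), so it is an abelian variety.
Hence \(\wh M\) is an abelian subvariety of \(\wh J\times J\).
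An abelian variety has finitely many abelian subvarieties up to isomorphism \cite{LOZ}.
So, as in \cite[Corollary 2.20]{Or}, there are finitely many possibilities for \(M\).

The homomorphism \(\iota:J\to A\) has finite kernel.
Choose \(h:A\to J\) such that \(h\iota\) is multiplication by an integer \(e>0\).
For \(\lambda\in\Hom(J,M)\), the automorphism \((z,m)\mapsto(z,m-\lambda hf(z))\) of \(Z\times M\) carries the action defined by \(\rho\) to the action defined by \(\rho+e\lambda\).
So, for given \(M\), the quotient depends only on the class of \(\rho\) in the finite group \(\Hom(J,M)/e\Hom(J,M)\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reconstruction}]
We have \(Z_{0,0}=Z\), and its universal families are the line bundles on the diagonal.
So (1) implies (2) and the last assertion, by Theorem \ref{thm:classification}.

Suppose that \(K\ne0\) preserves \(Z\).
Choose a polarization \(w:\wh K\to K\) and put \(\mu=w^{-1}\).
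Then \(\Sigma_\mu=\{(w\xi,\xi)\mid\xi\in\wh K\}\), so \(Z\times\{0\}\to Z_{K,\mu}\) is an isomorphism.
The restriction of \(\cF\) to \(Z\times\{0\}\) is thus a universal family.
It defines an autoequivalence of \(\perf(Z)\) which sends \(k(z)\) to a sheaf with support \(Kz\).
So (2) fails.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:homogeneous}}

\begin{proof}
The field \(k\) is now arbitrary, and of characteristic zero for Theorem \ref{thm:homogeneous}.
We may assume that \(G\) acts faithfully on \(Y\).
Let \(\cE\) be the kernel of any Fourier-Mukai equivalence \(\Phi:\perf(X)\to\perf(Z)\).
Apply Theorem \ref{thm:classification} over an algebraic closure \(\bar k\).
After a shift, \(\cE_{\bar k}\) is a universal family for some pair \((K,\mu)\) over \(\bar k\).
So \(\cE\) is a family over \(X\), and it defines a morphism \(c:X\to\Spl\) over \(k\).
Over \(\bar k\), this morphism is the inclusion \(Z_{K,\mu}\subset Y_{K,\mu}\subset\Spl_{\bar k}\).

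We first descend \(Y_{K,\mu}\) to \(k\).
The group \(G\) acts on \(\Spl\) by push-forward; consider the resulting morphism \(G\times X\to\Spl\).
Over \(\bar k\) it is the action map \(G_{\bar k}\times Z_{K,\mu}\to Y_{K,\mu}\).
This is a base change of \(G_{\bar k}\times V\to Q\), which is faithfully flat because \(Q\) is homogeneous and \(V\) is nonempty.
Hence \(G\times X\to\Spl\) is flat, and its image is an open subspace \(Y'\) with \(Y'_{\bar k}=Y_{K,\mu}\).
Since \(Y_{K,\mu}\) is a smooth quasi-projective variety, so is \(Y'\), by descent.
The morphism \(c:X\to Y'\) is an immersion, and it is open if \(Z\) is open.

Next we construct \(G'\).
Choose a connected affine normal subgroup scheme \(N\subset G\) such that \(G/N\) is an abelian variety \cite[9.2, Theorem 1]{BLR}.
Then \(Y/N\) is a torsor under an abelian variety.
The abelian variety \(B=\Pic^0_{(Y/N)/k}\) acts on \(\Spl\) by tensor product, and this action commutes with that of \(G\).
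Over \(\bar k\), the \(K\)-orbits are finite over \(Y/N\), so restriction to an orbit is a surjection \(B_{\bar k}\to\wh K\).
Writing it as \(\alpha\mapsto\bar\alpha\), we have \((g,\alpha)\cdot\cF_{y,\xi}=\cF_{gy,\xi+\bar\alpha}\) in \(\Spl\).
So \(G\times B\) preserves \(Y'\) and acts transitively on it.

Let \(G'\) be the quotient of \(G\times B\) by the kernel of this action.
It is smooth and connected.
It is an abelian variety, semi-abelian or commutative whenever \(G\) is.
If \(Y\) is a \(G\)-torsor, then \((G_{\bar k}\times\wh K)/\Sigma_\mu\) acts simply transitively on \(Y_{K,\mu}\), so it equals \(G'_{\bar k}\).
Then \(Y'\) is a \(G'\)-torsor and \(\dim G'=\dim G\).
This proves Theorem \ref{thm:main} (1).

Finally, let \(Z\) be open.
By Lemma \ref{lem:brauer}, \(\cE\) extends to a family \(\ol\cE\) which induces the inclusion \(Y'\subset\Spl\).
Let \(\ol\Phi\) be the functor with kernel \(\ol\cE\).
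By Proposition \ref{prop:universal}, it is an equivalence over \(\bar k\).
Preserving perfect complexes, being fully faithful on them and sending a compact generator to a generator can all be checked over \(\bar k\).
So \(\ol\Phi\) is an equivalence.
Over \(\bar k\), the support of \(\ol\cE\) is \(Y_{K,\mu}\times_QY_{\bar k}\), so its part over \(Z\) lies in \(X\times Z\).
Hence \(\ol\Phi(-)|_Z\cong\Phi(-|_X)\).
\end{proof}

\section{Proof of Theorem \ref{thm:fine} and examples}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
By Lemma \ref{lem:brauer}, we may assume \(Z=G\).
Put \(H=G\times\wh K\), \(B=A\times\wh K\) and \(\Sigma=\Sigma_\mu\).
Let \(g:H\to B\) be the Albanese homomorphism, and let \(m,p:\Sigma\times H\to H\) be the action and the projection.
Use coordinates \((s,\eta)\) on \(\Sigma\) and \((y,\xi)\) on \(H\).
By \eqref{eq:translate}, Theorem \ref{thm:mukai} (2) and the bilinearity of \(\cP\), there is a line bundle \(N_\Sigma\) on \(\Sigma\) such that
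\begin{equation}\label{eq:cocycle}
m^*\cF\cong p^*\cF\otimes\cP(s,\xi)^{-1}\otimes N_\Sigma .
\end{equation}
We claim that \((K,\mu)\) is fine if and only if there is a line bundle \(N_0\) on \(B\) with
\begin{equation}\label{eq:criterion}
\phi_{N_0}(\iota s,\eta)=(0,s)\in\wh A\times K=\wh B\qquad\text{for all }(s,\eta)\in\Sigma .
\end{equation}
This proves the theorem.
Indeed, the homomorphisms \(\phi_{N_0}\) are the matrices \(\left(\begin{smallmatrix}u&\wh v\\ v&w\end{smallmatrix}\right)\) with \(u\) and \(w\) symmetric.
Substituting \((s,\eta)=(lt,\phi_L(t))\) turns \eqref{eq:criterion} into the two stated equations.

Suppose that a universal family exists.
Its pull-back to \(H\) is \(\cF\otimes N\) for a line bundle \(N\) on \(H\).
By \eqref{eq:cocycle}, for \(\sigma=(s,\eta)\in\Sigma\), the bundle \(t_\sigma^*N\otimes N^{-1}\) is the pull-back of the element \((0,s)\) of \(\Pic^0(B)\).
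We use two facts from \cite[Lemma 2.1 and Section 2.3]{Br1}.
First, \(\Pic(H)\) is generated by pull-backs from \(B\) and from the flag variety of \(H_\aff\), on which \(H_\ant\) acts trivially.
Second, the kernel of \(g^*:\Pic(B)\to\Pic(H)\) is a quotient of the character group of \(H_\aff\), so it is finitely generated.
As \(\Sigma\subset H_\ant\), we can write \(N=g^*N_0\otimes N'\) with \(t_\sigma^*N'\cong N'\) for all \(\sigma\in\Sigma\).
Then \((s,\eta)\mapsto\phi_{N_0}(\iota s,\eta)-(0,s)\) is a homomorphism from the divisible group \(\Sigma(k)\) to \(\ker g^*\).
So it is zero, which is \eqref{eq:criterion}.

Conversely, assume \eqref{eq:criterion}, and put \(\cF'=\cF\otimes g^*N_0\).
By \eqref{eq:cocycle} and the seesaw principle on \(\Sigma\times B\), we have \(m^*\cF'\cong p^*\cF'\otimes N_1\) for a line bundle \(N_1\) on \(\Sigma\).
Applying this twice shows that the pull-back of \(N_1\) under addition is \(N_1\boxtimes N_1\).
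So \(N_1\in\Pic^0(\Sigma)\).
Since \(\Sigma\to B\) has finite kernel, \(\wh B\to\wh\Sigma\) is surjective.
After twisting \(N_0\) by an element of \(\wh B\), we may therefore assume that \(N_1\) is trivial.
Choose an isomorphism \(m^*\cF'\cong p^*\cF'\) which is the identity over \(\{0\}\times H\).
The cocycle condition holds up to a unit on \(\Sigma\times\Sigma\times H\).
This unit is pulled back from \(H\), and it equals \(1\) on \(\{0\}\times\{0\}\times H\).
So the isomorphism is a descent datum, and \(\cF'\) descends to a universal family over \(H/\Sigma\).
\end{proof}

\begin{example}\label{ex:nonfine}
Let \(G=A\) be an abelian variety and \(\mu=0\).
By Theorem \ref{thm:fine}, \((K,0)\) is fine for \(A\) if and only if \(K\) is a direct factor of \(A\).
It is always fine for \(Z=K\), with universal family the Poincar\'e bundle.
So, if \(K\) is not a direct factor, the kernel of Mukai's equivalence \(\perf(\wh K)\to\perf(K)\) does not extend to the kernel of an equivalence onto \(\perf(A)\).

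This also shows that the moduli spaces \(A_{K,\mu}\) are not all fine, contrary to a statement in \cite[Section 4]{Mk}.
Theorem 1.1 of \cite{Mk} is not affected, as it is a special case of Theorem \ref{thm:main}.
\end{example}

\begin{example}
Let \(E,E'\) be non-isogenous complex elliptic curves with \(\End(E)=\mathbb Z\), and let \(p\in E\) and \(p'\in E'\) have order \(n\ge3\).
For \(d\) prime to \(n\), put \(A_d=(E\times E')/\langle(dp,p')\rangle\).
Let \(V\subset E'/\langle p'\rangle\) be a nonempty affine open without nontrivial automorphisms, and let \(U_d\subset A_d\) be its preimage.
We show that \(U_1\) has exactly \(\#(\mathbb Z/n)^\times/2\) Fourier-Mukai partners.

The abelian subvarieties of \(A_1\) which preserve \(U_1\) are \(0\) and \(E\).
Identify elliptic curves with their duals, and let \(\mu=d/r\) be in lowest terms.
Every \(v:A_1\to E\) restricts to a multiple of \(n\) on \(E\).
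So the second equation of Theorem \ref{thm:fine} forces \(\gcd(d,n)=1\).
Conversely, if \(\gcd(d,n)=1\), write \(brn+cd=1\), and let \(\epsilon:A_1\to E/\langle p\rangle\) be the projection.
Then \(u=-bd\,\wh\epsilon\epsilon\), \(v=br\,\wh\iota\,\wh\epsilon\epsilon\) and \(w=cr\) solve both equations.
The map \((s,\xi)\mapsto ds-r\xi\) identifies \((E\times\wh E)/\Sigma_\mu\) with \(E\), and hence \((U_1)_{E,\mu}\) with \(U_d\).
So the partners of \(U_1\) are the \(U_d\).

An isomorphism \(U_d\cong U_{d'}\) lies over \(V=\Spec\sO(U_d)\), and it extends to \(A_d\cong A_{d'}\).
After a translation by a point of \(E\), it is a homomorphism which is \(\pm1\) on \(E\) and the identity on \(E'\).
Such a homomorphism exists if and only if \(d'\equiv\pm d\pmod n\).
\end{example}

\begin{thebibliography}{AAFH}
\bibitem[AAFH]{AAFH} N.~Addington, B.~Antieau, S.~Frei and K.~Honigs, \emph{Rational points and derived equivalence}, Compos. Math. 157 (2021).
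\bibitem[AK]{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980).
\bibitem[BB]{BB} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).
\bibitem[Bd]{Bd} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier-Mukai transforms}, Bull. London Math. Soc. 31 (1999).
\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compos. Math. 125 (2001).
\bibitem[Br1]{Br1} M.~Brion, \emph{On the geometry of algebraic groups and homogeneous spaces}, J. Algebra 329 (2011).
\bibitem[Br2]{Br2} M.~Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. 94 (2017).
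\bibitem[CNS]{CNS} A.~Canonaco, A.~Neeman and P.~Stellari, \emph{Uniqueness of enhancements for derived and geometric categories}, Forum Math. Sigma 10 (2022).
\bibitem[Fa]{Fa} D.~Favero, \emph{Reconstruction and finiteness results for Fourier-Mukai partners}, Adv. Math. 230 (2012).
\bibitem[Gr]{Gr} A.~Grothendieck, \emph{Le groupe de Brauer II}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.
\bibitem[HN]{HN} D.~Huybrechts and M.~Nieper-Wisskirchen, \emph{Remarks on derived equivalences of Ricci-flat manifolds}, Math. Z. 267 (2011).
\bibitem[JO]{JO} A.~J.~de Jong and M.~Olsson, \emph{Point objects on abelian varieties}, arXiv:2209.05553.
\bibitem[Ku]{Ku} R.~Kurama, \emph{Fourier-Mukai partners of abelian varieties and K3 surfaces in positive and mixed characteristics}, arXiv:2410.14065.
\bibitem[La]{La} T.~Lane, \emph{Twisted derived equivalences between abelian varieties}, arXiv:2601.16871.
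\bibitem[Lb]{Lb} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).
\bibitem[Li]{Li} R.~Li, \emph{Point objects and derived equivalences of twisted derived categories of abelian varieties}, arXiv:2511.19282.
\bibitem[Lk]{Lk} P.~Lank, \emph{Krull dimension is a Fourier--Mukai invariant}, arXiv:2611.41136.
\bibitem[LOZ]{LOZ} H.~W.~Lenstra, F.~Oort and Yu.~G.~Zarhin, \emph{Abelian subvarieties}, J. Algebra 180 (1996).
\bibitem[Mk]{Mk} H.~Matsukawa, \emph{Proper Fourier-Mukai partners of abelian varieties and points outside the Fourier-Mukai loci in Matsui spectra}, arXiv:2506.13527.
\bibitem[Mu1]{Mu1} S.~Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978).
\bibitem[Mu2]{Mu2} S.~Mukai, \emph{Duality between \(D(X)\) and \(D(\hat X)\) with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).
\bibitem[Or]{Or} D.~Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002).
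\bibitem[Po]{Po} A.~Polishchuk, \emph{Symplectic biextensions and a generalization of the Fourier-Mukai transform}, Math. Res. Lett. 3 (1996).
\bibitem[PS]{PS} M.~Popa and C.~Schnell, \emph{Derived invariance of the number of holomorphic 1-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).
\bibitem[Ro1]{Ro1} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).
\bibitem[Ro2]{Ro2} R.~Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011).
\bibitem[To]{To} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).
\end{thebibliography}

\end{document}
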